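\documentclass[a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bsigma}{\boldsymbol\sigma}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\bone}{\boldsymbol 1}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Veff}{V_{\operatorname{eff}}}
\newcommand{\Vreg}{V_{\operatorname{reg}}}
\newcommand{\Vsing}{V_{\operatorname{sing}}}
\newcommand{\Eint}{E^{(\operatorname{int})}}

\begin{document}

\title[Two-species pile-ups of dislocation walls]{A short proof of the many-particle limit for two-species pile-ups of dislocation walls}
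\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$ particles of two species on an interval, which repel each other over distances of order $1/\alpha_n$. Van Meurs proved that their energy $\Gamma$-converges in each of the regimes $\alpha_n\to\alpha$, $1\ll\alpha_n\ll n$ and $\alpha_n/n\to\alpha$. We give a short, self-contained proof of this theorem under the same assumptions.

In the first two regimes, independent sampling yields a recovery sequence. In the third, the main difficulty is the continuity of an energy density which is only known through cell problems. We deduce it from convexity, using the corridor argument of statistical mechanics. No single-species convergence result is needed, and recovery sequences are built directly for every measure of finite energy.
\end{abstract}

\maketitle

\section{Introduction}

Continuum models of plasticity describe dislocations by their densities, and it is natural to ask whether such models follow from the interactions of individual dislocations. Periodic walls of positive and negative edge dislocations form a setting in which this question can be answered. Each wall is represented by a point on a line, which leads to a particle system with two species.

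The many-particle limit of the energy of this system is the main theorem of van Meurs \cite{vM18}, which we restate as Theorem \ref{thm:main}. The aim of this paper is to prove it by a simpler argument. The results of \cite{vM18} on gradient flows are not considered here.

\subsection{The particle system}\label{ss:PS}

Let $n=n^++n^-$, and let $x_1^\pm,\dots,x^\pm_{n^\pm}\in[0,1]$ be the positions of the positive and negative particles. Particles of equal sign interact through an even potential $V:\R\to(-\infty,\infty]$, and particles of opposite sign through an even potential $W:\R\to\R$. As in \cite[\S1.1]{vM18}, throughout the paper
\begin{equation}\label{f:sing}
 V \text{ is finite on }\R\setminus\{0\},\qquad V(0)=\lim_{r\to0}V(r)=\infty .
\end{equation}
With the notation $f_a(r):=af(ar)$, the energy is
\begin{multline}\label{f:En}
 E_n:=\frac1{n^2}\sum_\pm\sum_{i>j}V_{\alpha_n}(x_i^\pm-x_j^\pm)
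 +\frac1{n^2}\sum_{i,j}W_{\alpha_n}(x_i^+-x_j^-)\\
 +\frac{\gamma_n^2}n\sum_ix_i^++\frac{\gamma_n^2}n\sum_i(1-x_i^-).
\end{multline}
Here $1/\alpha_n>0$ is the range of the interactions, and $\gamma_n\ge0$ measures an applied load. By \eqref{f:sing}, particles of equal sign are distinct whenever $E_n<\infty$. We never need to order them.

\subsection{Theorem \ref{thm:main}: the $\Gamma$-limit of $E_n$}

Let $M$ be the set of pairs $\bmu=(\mu^+,\mu^-)$ of non-negative Borel measures on $[0,1]$ with total mass $1$. We equip $M$ with narrow convergence $\weakto$, i.e., convergence of both components against continuous functions. We regard $E_n$ as a functional on $M$, given by \eqref{f:En} at the empirical measures
\[
 \bmu_n=(\mu_n^+,\mu_n^-),\qquad \mu_n^\pm=\frac1n\sum_{i=1}^{n^\pm}\delta_{x_i^\pm},
\]
and equal to $\infty$ elsewhere.

\begin{thm}[$\Gamma$-convergence, {\cite[Thm.~1.1]{vM18}}]\label{thm:main}
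Suppose that $\gamma_n\to\gamma\in[0,\infty)$, and that $\alpha_n$, $V$, $W$ and $\Eint$ are given by one of the rows of Table \ref{tab}, with $\alpha\in(0,\infty)$. Then the $\Gamma$-limit of $E_n$ on $M$ is
\[
 E(\bmu):=\Eint(\bmu)+\gamma^2\int x\,d\mu^+(x)+\gamma^2\int(1-x)\,d\mu^-(x).
\]
The particle numbers $n^\pm$ of a recovery sequence for $\bmu$ can be prescribed freely, subject to $n^++n^-=n$ and $n^\pm/n\to\mu^\pm([0,1])$.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Regime & Potentials & $\Eint(\bmu)$\\
\midrule
$\alpha_n\to\alpha$ & Assumption \ref{ass:1} &
$\displaystyle\frac12\sum_\pm\iint V_\alpha(x-y)\,d\mu^\pm d\mu^\pm+\iint W_\alpha(x-y)\,d\mu^+d\mu^-$\\
\midrule
$1\ll\alpha_n\ll n$ & Assumption \ref{ass:2} &
$\displaystyle\frac12\Big(\int_\R V\Big)\int_0^1\big((\rho^+)^2+(\rho^-)^2\big)+\Big(\int_\R W\Big)\int_0^1\rho^+\rho^-$\\
\midrule
$\alpha_n/n\to\alpha$ & Assumption \ref{ass:3} &
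$\displaystyle\int_0^1\psi(\rho^+,\rho^-)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The limiting interaction energy. In the last two rows $\rho^\pm$ is the density of $\mu^\pm$, and $\Eint(\bmu)=\infty$ unless both densities exist and belong to $L^2(0,1)$. The function $\psi$ is defined in \eqref{f:psi}. Its existence and continuity are part of the theorem.}\label{tab}
\end{table}

The last sentence of the theorem is stated in \cite{vM18} for the first regime. Our constructions give it in all three.

\subsection{Connection to earlier work}

For one species, the limits in Table \ref{tab} go back to Geers, Peerlings, Peletier and Scardia \cite{GPPS13}, and to \cite{vMMP14} on bounded intervals. The proof in \cite{vM18} imports a single-species result from \cite{GPPS13} in each regime. Its longest part is the analysis of $\psi$ in \cite[Lem.~4.10]{vM18}. There, continuity is obtained by inserting particles into an optimal configuration. Each new particle needs a gap which is wide enough, has small interactions at its endpoints, and holds few particles of the other sign. When $\alpha_n\to\infty$, the recovery sequences of \cite{vM18} also require a reduction to special densities.

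Three devices of the earlier proofs reappear below. The first is to add the self-interactions after replacing $V$ by a bounded minorant \cite{GPPS13}. The second is the splitting $V=(V-W)+W$ of \cite{vM18}. The third is to cut configurations into cells and to concatenate cell minimisers with small gaps, as is done in \cite{vM18} following \cite{BG04}.

Our other tools are classical as well. Joining finite systems across empty corridors, in order to prove that a thermodynamic limit exists and is convex in the density, is the method of Fisher and Ruelle \cite{Fis64,Rue69}. Lemma \ref{l:psi} is a zero-temperature version of it for two species; see \cite[\S II]{Lew22} for a review, which also contains the counting argument in our Step 3. Averaging a discrete energy over independent points is familiar from potential theory \cite[Ch.~II]{Lan72} and from large deviations \cite{CGZ14}.

More recently, local limits of short-range energies were obtained for scale-invariant interactions \cite{HSV20}, for slowly varying prescribed densities \cite{JLM23}, and for convex interactions on the line \cite{MS26}. These works concern a single species, and we do not use their results.

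\subsection{Comments on the proof}

\emph{The regimes $\alpha_n\ll n$.} The expected energy of independent particles is essentially the continuum energy of their law. Hence a suitable outcome is a recovery sequence (Lemma \ref{l:sample}). This covers both regimes and both species at once. The lower bounds follow from monotone convergence when $\alpha_n\to\alpha$, and from Fatou's lemma in Fourier space when $\alpha_n\to\infty$.
\smallskip

\emph{The regime $\alpha_n/n\to\alpha$.} We never insert a particle into a given configuration. We glue near-minimisers together and delete surplus particles, which cannot increase the energy. One inequality obtained in this way, \eqref{f:key}, shows that $\psi$ exists and is convex. Continuity up to the boundary of $[0,\infty)^2$ then follows from monotonicity. Convexity also removes the reduction to special densities, because by Jensen's inequality cell averaging does not increase the limit energy.
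\smallskip

We fix the notation in \S\ref{s:not} and prove Theorem \ref{thm:main} in \S\ref{s:pf}. The proof relies only on textbook analysis.

\section{Notation and framework}\label{s:not}

We use the following symbols.
\begin{center}
\begin{tabular}{ll}
$f_a$ & $f_a(r):=af(ar)$\\[2pt]
$\widehat f$ & $\widehat f(\omega):=\int_\R e^{-2\pi i\omega x}f(x)\,dx$, and likewise for measures\\[2pt]
$\langle f;\mu,\nu\rangle$ & $\iint f(x-y)\,d\mu(x)\,d\nu(y)$\\[2pt]
$Q(f,h;\bmu)$ & $\frac12\langle f;\mu^+,\mu^+\rangle+\frac12\langle f;\mu^-,\mu^-\rangle+\langle h;\mu^+,\mu^-\rangle$\\[2pt]
$\Veff$ & $\Veff(r):=\sum_{k\ge1}V(kr)$\\[2pt]
$\bsigma\le\btau$, $\bone$ & componentwise order on $\R^2$, and $\bone:=(1,1)$\\[2pt]
$J_1,\dots,J_K$ & the cells $J_k:=[\frac{k-1}K,\frac kK)$, where $J_K$ includes the point $1$
\end{tabular}
\end{center}

By the Weierstrass approximation theorem, narrow convergence on $M$ is induced by the metric
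\[
 d(\bmu,\bnu):=\sum_\pm\sum_{j=0}^\infty2^{-j}\Big|\int x^j\,d(\mu^\pm-\nu^\pm)\Big|.
\]
On each cell, $x^j$ differs from a constant by at most $j/(2K)$. Since $\sum_jj2^{-j}=2$, we have for fixed $K$
\begin{equation}\label{f:cells}
 \bmu_n(J_k)\to\bnu(J_k)\text{ for all }k
 \quad\Longrightarrow\quad\limsup_{n\to\infty}d(\bmu_n,\bnu)\le\frac2K .
\end{equation}

$\Gamma$-convergence means that, for every $\bmu\in M$,
\begin{subequations}
\begin{alignat}2
 \liminf_{n\to\infty}E_n(\bmu_n)&\ge E(\bmu)&\quad&\text{for every sequence }\bmu_n\weakto\bmu,\label{f:liminf}\\
 \limsup_{n\to\infty}E_n(\bmu_n)&\le E(\bmu)&&\text{for some sequence }\bmu_n\weakto\bmu.\label{f:limsup}
\end{alignat}
\end{subequations}
A sequence as in \eqref{f:limsup} is a recovery sequence.

\section{Proof of Theorem \ref{thm:main}}\label{s:pf}

The loading terms converge along every narrowly convergent sequence, so we set $\gamma_n=\gamma=0$. In \eqref{f:liminf} we may assume that all $\bmu_n$ are empirical measures. In \eqref{f:limsup} we may assume that $E(\bmu)<\infty$, since otherwise any empirical approximation will do.

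When proving \eqref{f:limsup}, we write
\[
 \mu^\pm=s^\pm p^\pm,\qquad s^\pm:=\mu^\pm([0,1]),
\]
where $p^\pm$ is a probability measure, chosen to be the Lebesgue measure on $[0,1]$ if $s^\pm=0$. We also fix the numbers $n^\pm$, with $n^\pm/n\to s^\pm$.

The first two regimes share one tool for each inequality. For the lower bound, let $\tilde V\le V$ be finite and continuous. Replacing $V$ by $\tilde V$ and adding the $n$ diagonal terms gives
\begin{equation}\label{f:diag}
 E_n(\bmu_n)\ge Q(\tilde V_{\alpha_n},W_{\alpha_n};\bmu_n)-\frac{\alpha_n}{2n}\tilde V(0).
\end{equation}
The last term vanishes in the limit if $\alpha_n\ll n$. For the upper bound we use the following lemma.

\begin{lem}[Sampling]\label{l:sample}
Let $V_{\alpha_n}$ and $W_{\alpha_n}$ be bounded from below on $[-1,1]$, uniformly in $n$. Let $p_n^\pm\weakto p^\pm$ be probability measures on $[0,1]$ such that
\[
 \langle V_{\alpha_n};p_n^\pm,p_n^\pm\rangle\to A^\pm\in\R,\qquad
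 \langle W_{\alpha_n};p_n^+,p_n^-\rangle\to B\in\R .
\]
Then there are empirical measures $\bmu_n\weakto\bmu$ with particle numbers $n^\pm$ and
\begin{equation}\label{f:sample}
 \limsup_{n\to\infty}E_n(\bmu_n)\le\tfrac12(s^+)^2A^++\tfrac12(s^-)^2A^-+s^+s^-B .
\end{equation}
\end{lem}

\begin{proof}
Choose all particles independently, with $x_i^\pm$ distributed according to $p_n^\pm$. Then
\[
 \mathbb E\,E_n(\bmu_n)=\sum_\pm\frac{n^\pm(n^\pm-1)}{2n^2}\langle V_{\alpha_n};p_n^\pm,p_n^\pm\rangle
 +\frac{n^+n^-}{n^2}\langle W_{\alpha_n};p_n^+,p_n^-\rangle,
\]
which converges to the right-hand side of \eqref{f:sample}. The mean of $\bmu_n$ is $\bnu_n:=(\frac{n^+}np_n^+,\frac{n^-}np_n^-)$, and $\bnu_n\weakto\bmu$. Each moment $\int x^jd\mu_n^\pm$ has variance at most $1/n$, so $\mathbb E\,d(\bmu_n,\bnu_n)\le4n^{-1/2}$. Hence, for each large $n$, some outcome satisfies
\[
 E_n(\bmu_n)+n^{1/4}d(\bmu_n,\bnu_n)\le\mathbb E\,E_n(\bmu_n)+4n^{-1/4}.
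\]
These outcomes satisfy \eqref{f:sample}. Since $E_n$ is bounded from below uniformly in $n$, they also satisfy $d(\bmu_n,\bnu_n)\to0$.
\end{proof}

\subsection{The case $\alpha_n\to\alpha$}

\begin{ass}[Potentials for $\alpha_n\to\alpha$]\label{ass:1}\leavevmode
\begin{enumerate}[(i)]
 \item $V=\Vsing+\Vreg$ with even summands, $\Vreg\in C(\R)$ and $0\le\Vsing\in L^1_{\operatorname{loc}}(\R)$, and $\Vsing$ is non-increasing on $(0,\infty)$;
 \item $W\in C(\R)$.
\end{enumerate}
\end{ass}

\begin{thm}\label{t:1}
If $\alpha_n\to\alpha\in(0,\infty)$ and Assumption \ref{ass:1} holds, then $E_n$ $\Gamma$-converges to $E=Q(V_\alpha,W_\alpha;\,\cdot\,)$.
\end{thm}

\begin{proof}
\emph{The liminf inequality.} The functions
\[
 V^\delta(r):=\Vreg(r)+\frac1\delta\int_{|r|}^{|r|+\delta}\Vsing
\]
are continuous, lie below $V$, and increase as $\delta\downarrow0$. Their limit equals $V$ at $0$ and at all but countably many other points. For fixed $\delta$, we have $V^\delta_{\alpha_n}\to V^\delta_\alpha$ and $W_{\alpha_n}\to W_\alpha$ uniformly on $[-1,1]$. Products of narrowly convergent measures converge narrowly, so \eqref{f:diag} gives
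\[
 \liminf_{n\to\infty}E_n(\bmu_n)\ge Q(V^\delta_\alpha,W_\alpha;\bmu).
\]
Let $\delta\downarrow0$. If $\mu^+$ or $\mu^-$ has an atom, the right-hand side tends to $\infty$. Otherwise $\mu^\pm\otimes\mu^\pm$ vanishes on every line $\{x-y=c\}$, and the right-hand side tends to $E(\bmu)$ by monotone convergence.
\smallskip

\emph{The limsup inequality.} The function $V_\alpha(x-y)$ is integrable with respect to $p^\pm\otimes p^\pm$. This follows from $E(\bmu)<\infty$ if $s^\pm>0$, and from $V\in L^1_{\operatorname{loc}}(\R)$ if $s^\pm=0$. In particular, $p^\pm$ has no atoms.

We compensate for $\alpha_n\ne\alpha$ by a dilation. Set $\lambda_n:=\alpha_n/\alpha\to1$ and $c_n^\pm:=p^\pm([0,\lambda_n])\to1$. For large $n$, restrict $p^\pm/c_n^\pm$ to $[0,\lambda_n]$, and let $p_n^\pm$ be the image of this measure under $x\mapsto x/\lambda_n$. Then $p_n^\pm$ is a probability measure on $[0,1]$, and $p_n^\pm\weakto p^\pm$. By dominated convergence,
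\[
 \langle V_{\alpha_n};p_n^\pm,p_n^\pm\rangle
 =\frac{\lambda_n}{(c_n^\pm)^2}\iint_{[0,\lambda_n]^2}V_\alpha(x-y)\,dp^\pm dp^\pm
 \to\langle V_\alpha;p^\pm,p^\pm\rangle .
\]
By uniform convergence, $\langle W_{\alpha_n};p_n^+,p_n^-\rangle\to\langle W_\alpha;p^+,p^-\rangle$. Lemma \ref{l:sample} now gives \eqref{f:limsup}.
\end{proof}

\subsection{The case $1\ll\alpha_n\ll n$}

\begin{ass}[Potentials for $1\ll\alpha_n\ll n$]\label{ass:2}\leavevmode
\begin{enumerate}[(i)]
 \item $V,W\in L^1(\R)$ are non-increasing on $(0,\infty)$;
 \item $W$ is continuous and $\widehat W\ge0$;
 \item there are continuous $U^\delta\in L^1(\R)$ with $\widehat{U^\delta}\ge0$ such that $U^\delta\nearrow V-W$ a.e.\ as $\delta\downarrow0$.
\end{enumerate}
\end{ass}

In \cite{vM18} the regularity in (iii) is expressed as $U^\delta(0)<\infty$, and it is used to write $U^\delta$ as the convolution square of an $L^2$ function. This is the same condition as ours.

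We recall that if $f\in L^1(\R)$ is continuous and $\widehat f\ge0$, then $\widehat f\in L^1(\R)$ and the Fourier inversion formula holds \cite[Ch.~I, Cor.~1.26]{SW71}. For such $f$, let $\nu_n\weakto\nu$ be non-negative measures on $[0,1]$. Then $\widehat{\nu_n}\to\widehat\nu$ pointwise, and Fatou's lemma yields
\begin{equation}\label{f:fatou}
 \liminf_{n\to\infty}\langle f_{\alpha_n};\nu_n,\nu_n\rangle
 =\liminf_{n\to\infty}\int_\R\widehat f\Big(\frac\omega{\alpha_n}\Big)|\widehat{\nu_n}(\omega)|^2\,d\omega
 \ge\widehat f(0)\,\|\widehat\nu\|_2^2,
\end{equation}
with the convention $0\cdot\infty=0$.

\begin{thm}\label{t:2}
If $1\ll\alpha_n\ll n$ and Assumption \ref{ass:2} holds, then $E_n$ $\Gamma$-converges to the functional in the second row of Table \ref{tab}.
\end{thm}

\begin{proof}
\emph{The liminf inequality.} The continuous function $\tilde V:=U^\delta+W$ lies below $V$ almost everywhere, and hence everywhere by the monotonicity of $V$. Moreover,
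\[
 2Q(\tilde V_{\alpha_n},W_{\alpha_n};\bmu_n)
 =\sum_\pm\langle U^\delta_{\alpha_n};\mu_n^\pm,\mu_n^\pm\rangle
 +\langle W_{\alpha_n};\mu_n^++\mu_n^-,\mu_n^++\mu_n^-\rangle .
\]
Set $u_\delta:=\int U^\delta\ge0$ and $w:=\int W\ge0$. By \eqref{f:diag} and \eqref{f:fatou},
\begin{equation}\label{f:LB2}
 \liminf_{n\to\infty}E_n(\bmu_n)\ge\frac{u_\delta}2\sum_\pm\big\|\widehat{\mu^\pm}\big\|_2^2
 +\frac w2\big\|\widehat{\mu^+}+\widehat{\mu^-}\big\|_2^2 .
\end{equation}
Suppose that the left-hand side is finite. By monotone convergence, $u_\delta+w\to\int V>0$, so $u_\delta$ or $w$ is positive for small $\delta$. In either case, Plancherel's theorem shows that $\mu^++\mu^-$ has an $L^2$ density. As $\mu^\pm\ge0$, both measures have $L^2$ densities $\rho^\pm$. The right-hand side of \eqref{f:LB2} then equals
\[
 \frac{u_\delta+w}2\big(\|\rho^+\|_2^2+\|\rho^-\|_2^2\big)+w\int_0^1\rho^+\rho^-,
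\]
which tends to $E(\bmu)$ as $\delta\downarrow0$.
\smallskip

\emph{The limsup inequality.} Here $V,W\ge0$, and $p^\pm$ has an $L^2$ density. For $f\in L^1(\R)$ and $q\in L^2(\R)$, we have $f_a*q\to(\int f)\,q$ in $L^2(\R)$ as $a\to\infty$. Thus Lemma \ref{l:sample} applies with $p_n^\pm=p^\pm$, $A^\pm=(\int V)\|p^\pm\|_2^2$ and $B=(\int W)\int p^+p^-$. This gives \eqref{f:limsup}.
\end{proof}

\subsection{The case $\frac1n\alpha_n\to\alpha$}

\begin{ass}[Potentials for $\alpha_n/n\to\alpha$]\label{ass:3}\leavevmode
\begin{enumerate}[(i)]
 \item $V$ is lower semi-continuous, non-increasing on $(0,\infty)$, and $\int_1^\infty V<\infty$;
 \item $W\in L^1(\R)\cap L^\infty(\R)$ is non-increasing on $(0,\infty)$;
 \item $0\le W\le V$.
\end{enumerate}
\end{ass}

A \emph{configuration} $X$ is a finite family of positive and negative particles $y_i^\pm\in\R$. We set
\[
 H(X):=\sum_\pm\sum_{i>j}V_\alpha(y_i^\pm-y_j^\pm)+\sum_{i,j}W_\alpha(y_i^+-y_j^-).
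\]
For $\bsigma=(\sigma^+,\sigma^-)\in[0,\infty)^2$ and real $m>0$, the cell problem of \cite{vM18}, rescaled from $[0,1]$ to $[0,m]$, reads
\begin{equation}\label{f:psi}
\begin{aligned}
 \psi_m(\bsigma)&:=\frac1m\inf\big\{H(X):X\subset[0,m]\text{ has }\lfloor m\sigma^\pm\rfloor\text{ particles of sign }\pm\big\},\\
 \psi(\bsigma)&:=\lim_{m\to\infty}\psi_m(\bsigma).
\end{aligned}
\end{equation}
Replacing $(V,W,\alpha_n)$ by $(V_\alpha,W_\alpha,\alpha_n/\alpha)$ preserves $E_n$, $H$ and Assumption \ref{ass:3}. We therefore take $\alpha=1$. If $X$ consists of the particles $\alpha_nx_i^\pm$, then
\begin{equation}\label{f:EH}
 E_n(\bmu_n)=\frac{\alpha_n}{n^2}H(X).
\end{equation}

The energy $H$ is translation invariant. We use three further properties.
\begin{itemize}
 \item \emph{Deleting} particles does not increase $H$. Hence $\psi_m$ is non-decreasing in $\bsigma$.
 \item \emph{Cutting}: if $X$ is partitioned into $X_1,\dots,X_L$, then $H(X)\ge\sum_kH(X_k)$.
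 \item \emph{Gluing}: let $X_1,\dots,X_L$ have at most $N$ particles each, and lie in successive intervals separated by gaps of length at least $g$. Then
 \begin{equation}\label{f:glue}
  H(X_1\cup\dots\cup X_L)\le\sum_{k=1}^LH(X_k)+LN^2\Veff(g).
 \end{equation}
\end{itemize}
The first two hold because $V,W\ge0$. The third holds because $X_j$ and $X_{j+k}$ are at least $kg$ apart, so that their interaction is at most $N^2V(kg)$.

By monotonicity, $r\Veff(r)\le2\int_{r/2}^\infty V$. Hence $\ell\Veff(\varepsilon\ell)\to0$ as $\ell\to\infty$, for every $\varepsilon>0$. Letting $\varepsilon$ decrease slowly with $\ell$, we fix corridor widths $g(\ell)\in(0,\ell)$ such that
\begin{equation}\label{f:g}
 g(\ell)/\ell\to0\quad\text{and}\quad\ell\,\Veff(g(\ell))\to0\qquad\text{as }\ell\to\infty .
\end{equation}

\begin{lem}[The energy density]\label{l:psi}
The limit in \eqref{f:psi} exists and is finite. Moreover,
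\begin{enumerate}[(i)]
 \item $\psi_m(\bsigma_m)\to\psi(\bsigma)$ whenever $m\to\infty$ and $\bsigma_m\to\bsigma$ in $[0,\infty)^2$;
 \item $\psi$ is convex and continuous on $[0,\infty)^2$;
 \item $\psi(\bsigma)\ge c|\bsigma|^2-C$ for some constants $c,C>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s>\sigma^++\sigma^-$, placing the particles at spacing $1/s$ gives $\psi_m(\bsigma)\le s\Veff(1/s)$. Thus $\overline\psi:=\limsup_{m\to\infty}\psi_m$ is finite and non-decreasing.
\smallskip

\emph{Step 1: mixing two densities.} Let $\bsigma,\btau\in[0,\infty)^2$, $\theta\in[0,1]$ and $\brho:=\theta\bsigma+(1-\theta)\btau$. We show that
\begin{equation}\label{f:key}
 \overline\psi(t\brho)\le\liminf_{\ell\to\infty}\big[\theta\psi_\ell(\bsigma)+(1-\theta)\psi_\ell(\btau)\big]
 \qquad\text{for all }t\in(0,1).
\end{equation}
Take $X,Y\subset[0,\ell]$ which are admissible for $\psi_\ell(\bsigma)$ and $\psi_\ell(\btau)$ respectively, and which minimise $H$ up to an error of $1$. Each has at most $b\ell$ particles, where $b$ depends only on $\bsigma$ and $\btau$. In $[0,m]$ we line up $L:=\lfloor m/(\ell+g(\ell))\rfloor$ blocks of length $\ell$, separated by gaps $g(\ell)$. We fill $\lfloor\theta L\rfloor$ of them with copies of $X$, and the others with copies of $Y$.

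As $m\to\infty$, the number of particles of sign $\pm$, divided by $m$, tends to
\[
 \frac{\theta\lfloor\ell\sigma^\pm\rfloor+(1-\theta)\lfloor\ell\tau^\pm\rfloor}{\ell+g(\ell)},
\]
and this tends to $\rho^\pm$ as $\ell\to\infty$. So for each large $\ell$ and all sufficiently large $m$, there are at least $mt\rho^\pm$ particles of sign $\pm$ (trivially so if $\rho^\pm=0$). We delete the surplus, apply \eqref{f:glue}, divide by $m$ and let $m\to\infty$. Since $L/m\le1/\ell$, this gives
\[
 \overline\psi(t\brho)\le\theta\psi_\ell(\bsigma)+(1-\theta)\psi_\ell(\btau)+\frac1\ell+b^2\ell\,\Veff(g(\ell)).
\]
Now \eqref{f:key} follows from \eqref{f:g}.
\smallskip

\emph{Step 2: existence of the limit, (i) and (ii).} Define the finite, non-decreasing function
\[
 \phi(\bsigma):=\sup_{0<t<1}\overline\psi(t\bsigma).
\]
Taking $\theta=1$ in \eqref{f:key} gives $\phi\le\liminf_{m\to\infty}\psi_m$. Applying \eqref{f:key} to $t\bsigma$ and $t\btau$ gives $\overline\psi(t^2\brho)\le\theta\phi(\bsigma)+(1-\theta)\phi(\btau)$, so $\phi$ is convex. As $\varepsilon\downarrow0$,
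\begin{equation}\label{f:sides}
 \phi((1-\varepsilon)\bsigma)\to\phi(\bsigma)\quad\text{and}\quad\phi(\bsigma+\varepsilon\bone)\to\phi(\bsigma).
\end{equation}
The first limit holds by the definition of $\phi$. The second holds because
\[
 \phi(\bsigma)\le\phi(\bsigma+\varepsilon\bone)\le(1-\varepsilon)\phi(\bsigma)+\varepsilon\phi(\bsigma+\bone).
\]

Let $\bsigma_m\to\bsigma$ in $[0,\infty)^2$ and $\varepsilon\in(0,1)$. For large $m$ we have $(1-\varepsilon)\bsigma\le\bsigma_m\le\bsigma+\varepsilon\bone$, also when $\bsigma$ lies on the boundary. By monotonicity and \eqref{f:sides}, it follows that $\phi(\bsigma_m)\to\phi(\bsigma)$, so $\phi$ is continuous. In the same way,
\[
 \phi((1-\varepsilon)\bsigma)\le\liminf_{m\to\infty}\psi_m(\bsigma_m)\le\limsup_{m\to\infty}\psi_m(\bsigma_m)
 \le\overline\psi(\bsigma+\varepsilon\bone)\le\phi(\bsigma+2\varepsilon\bone),
\]
and \eqref{f:sides} gives $\psi_m(\bsigma_m)\to\phi(\bsigma)$. Hence $\psi$ exists and equals $\phi$, and (i) and (ii) hold.
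\smallskip

\emph{Step 3: proof of (iii).} Fix $r>0$ with $V(r)>0$, and cut $[0,m]$ into $L=\lceil m/r\rceil$ intervals of length at most $r$. By the Cauchy--Schwarz inequality, among $N$ particles of equal sign at least $\frac12(N^2/L-N)$ pairs share an interval. Each such pair contributes at least $V(r)$ to $H$. Therefore $\psi(\bsigma)\ge\frac12V(r)\sum_\pm\big(r(\sigma^\pm)^2-\sigma^\pm\big)$, which implies (iii).
\end{proof}

\begin{thm}\label{t:3}
If $\alpha_n/n\to\alpha\in(0,\infty)$ and Assumption \ref{ass:3} holds, then $E_n$ $\Gamma$-converges to the functional in the third row of Table \ref{tab}.
\end{thm}

\begin{proof}
Recall that we have normalised to $\alpha_n/n\to1$.
\smallskip

\emph{The liminf inequality.} Passing to a subsequence, we may assume that $E_n(\bmu_n)\to e<\infty$. Fix $K\in\N$. Along a further subsequence, $K\bmu_n(J_k)$ converges to some $\bsigma_k$ for each $k$. Let $\brho_K\in M$ be the step function with value $\bsigma_k$ on $J_k$. Then $d(\bmu,\brho_K)\le2/K$ by \eqref{f:cells}.

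The interval $\alpha_nJ_k$ has length $m:=\alpha_n/K$, and it contains $n\mu_n^\pm(J_k)$ of the particles $\alpha_nx_i^\pm$. By \eqref{f:EH} and cutting,
\[
 E_n(\bmu_n)\ge\frac{\alpha_n^2}{n^2}\,\frac1K\sum_{k=1}^K\psi_m\Big(\frac n{\alpha_n}K\bmu_n(J_k)\Big).
\]
Lemma \ref{l:psi}(i) now gives $e\ge\int_0^1\psi(\brho_K)$.

This holds for every $K$, so $(\brho_K)$ is bounded in $L^2$ by Lemma \ref{l:psi}(iii). Since $\brho_K\weakto\bmu$, the pair $\bmu$ has a density $\brho\in L^2$, and $\brho_K\to\brho$ weakly in $L^2$. On the cone of non-negative pairs in $L^2$, the functional $\int_0^1\psi(\,\cdot\,)$ is convex, and it is strongly lower semi-continuous by Fatou's lemma. It is therefore weakly lower semi-continuous, and $e\ge\int_0^1\psi(\brho)$.
\smallskip

\emph{The limsup inequality.} Let $\brho$ be the density of $\bmu$, and fix $K\in\N$. The integers
\[
 n_k^\pm:=\big\lfloor n^\pm p^\pm([0,\tfrac kK])\big\rfloor-\big\lfloor n^\pm p^\pm([0,\tfrac{k-1}K])\big\rfloor,
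 \qquad k=1,\dots,K,
\]
add up to $n^\pm$, and $\bn_k:=(n_k^+,n_k^-)$ satisfies $\bn_k/n\to\bmu(J_k)$. Set $\ell:=\alpha_n/K$ and $m:=\ell-g(\ell)$, so that $m/n\to1/K$. In the interval $(k-1)\ell+[0,m]$, choose a configuration $X_k$ with $n_k^\pm$ particles of sign $\pm$ and $H(X_k)\le m\psi_m(\bn_k/m)+1$. Let $\bmu_n^K$ be the empirical measure of $\alpha_n^{-1}(X_1\cup\dots\cup X_K)$.

Since $\bmu_n^K(J_k)=\bn_k/n$, \eqref{f:cells} gives $\limsup_nd(\bmu_n^K,\bmu)\le2/K$. By \eqref{f:EH} and \eqref{f:glue} with $N=n$,
\[
 E_n(\bmu_n^K)\le\frac{\alpha_nm}{n^2}\sum_{k=1}^K\psi_m\Big(\frac{\bn_k}m\Big)+\frac{K\alpha_n}{n^2}+K^2\ell\,\Veff(g(\ell)).
\]
The last two terms vanish as $n\to\infty$. By Lemma \ref{l:psi}(i) and Jensen's inequality,
\[
 \limsup_{n\to\infty}E_n(\bmu_n^K)\le\frac1K\sum_{k=1}^K\psi\Big(K\int_{J_k}\brho\Big)\le\int_0^1\psi(\brho).
\]
Hence $\bmu_n^{K_n}$ is a recovery sequence if $K_n\to\infty$ slowly enough.
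\end{proof}

All three recovery sequences have the prescribed particle numbers $n^\pm$. Thus Theorems \ref{t:1}, \ref{t:2} and \ref{t:3} together prove Theorem \ref{thm:main}.

\end{document}
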